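# Absolutely continuous spectrum beyond square-summable variation: the sharp Fourier condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lukic, and Last and Lukic, described the absolutely continuous spectrum of CMV and Jacobi matrices whose coefficients have square-summable variation with step $p$. Their hypothesis says that the Fourier transform of the coefficients is square integrable against a weight with double zeros at the $p$-th roots of unity. We prove the same conclusions for weights vanishing to any finite order, and even for weights $\exp(-o(1/t))$, where $t$ is the distance to the roots. No decay is assumed. On the unit circle we show that this threshold is exact. For decaying coefficients we determine exactly which weights and which finite sets of singular frequencies preserve the absolutely continuous spectrum.

## 1. Introduction

Let $d\mu=w\,\frac{d\theta}{2\pi}+d\mu_s$ be a probability measure on the unit circle with Verblunsky coefficients $\alpha=(\alpha_n)_{n\ge0}$. Put $\Sigma_{ac}=\{w>0\}$, modulo null sets. Write $(Su)_n=u_{n+1}$ and
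$$A(\alpha,z)=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}z&-\bar\alpha\\-\alpha z&1\end{pmatrix},\qquad z=e^{i\theta}.$$
The discriminant of a $p$-periodic sequence $\beta$ is $\Delta(\theta)=z^{-p/2}\operatorname{tr}A(\beta_{p-1},z)\cdots A(\beta_0,z)$. A right limit of $\alpha$ is a pointwise limit of $S^{n_j}\alpha$ with $n_j\to\infty$. If all right limits are $p$-periodic, let $L(\theta)$ be the supremum of $|\Delta(\theta)|$ over them.

### Previous results

Lukic [Lu2, Theorem 1.4] proved that if $\sup|\alpha_n|<1$ and $(S^p-1)\alpha\in\ell^2$, then
$$\int_I\log w>-\infty\quad\text{for every compact interval } I\subset\{L<2\},\tag{1.1}$$
$$\{L<2\}\subset\Sigma_{ac}\subset\{L\le2\}.\tag{1.2}$$
This built on work of Denisov [D] and Kaluzhny–Shamis [KS]. Last and Lukic [LL] proved the Jacobi version. They also showed that for $p>1$ either inclusion in (1.2) can be an equality while the other is strict. So it is the hypothesis that leaves room for improvement.

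To our knowledge, deterministic $\ell^2$ conditions on higher differences have been treated only together with $\ell^r$ decay. Golinskii and Zlatoš [GZ] treat $P(S)\alpha\in\ell^2$, for a polynomial $P$, when $\alpha\in\ell^4$. Yan [Y1] treats $(S-1)^m\alpha\in\ell^2$ when $\alpha\in\ell^{2m+2}$. See [BSZ, Y2] for the status of this sum rule approach. Killip [K] used local square integrability of the Fourier transform for potentials in $L^3$. Stolz [St] used conditions of $\ell^1$ type on higher differences, and Kaluzhny–Last [KL] treated random perturbations.

### New results

Extend one-sided sequences by zero. A bounded sequence $u$ has a Fourier transform $\hat u(\xi)=\sum u_ne^{-in\xi}$, which is a distribution on $\mathbb T=\mathbb R/2\pi\mathbb Z$.

A *gauge* is a nonincreasing function $h:(0,\pi]\to\mathbb R$ with $e^{-h(t)}\le Ct^2$. For a finite nonempty $F\subset\mathbb T$, let $\mathcal X(F,h)$ be the space of bounded $u$ such that $\hat u$ is locally $L^2$ off $F$ and
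$$\int_{\mathbb T\setminus F}|\hat u(\xi)|^2\,e^{-h(\operatorname{dist}(\xi,F))}\,d\xi<\infty .$$
Put
$$\mathcal X_c(F)=\mathcal X(F,c/t),\qquad F_p=\tfrac{2\pi}p\mathbb Z/2\pi\mathbb Z,\qquad \tau(h)=\limsup_{t\downarrow0}\,t\,h(t).$$
The space $\mathcal X(F,h)$ increases with $F$, and $\mathcal X(F,h)\subset\mathcal X_c(F)$ if $\tau(h)<c$.

**Theorem 1.** *Let $p\ge1$ and $\sup|\alpha_n|<1$. Assume one of the following.*

*(a) $\alpha\in\mathcal X_c(F_p)$ for every $c>0$.*

*(b) $\alpha\in\mathcal X_c(F_p)$ for some $c>0$, and $\lim_m\alpha_{mp+r}$ exists for each $r$.*

*Then all right limits are $p$-periodic, and (1.1) and (1.2) hold.*

*The same is true for a Jacobi matrix with $\sup_n(a_n+a_n^{-1}+|b_n|)<\infty$, if (a) or (b) holds for the pair of sequences $(a_n),(b_n)$. In that case $w$ is the density of the spectral measure and $L$ is formed from the Jacobi discriminants.*

By Plancherel's theorem, (a) holds whenever
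$$(S^p-1)^m\alpha\in\ell^2\quad\text{for some }m\ge1 .$$
The theorems of [Lu2, LL] are the case $m=1$. Section 7 gives an explicit sequence that satisfies (a) but has no difference of any order in any $\ell^r$, $r<\infty$.

The exact formulas for $\Sigma_{ac}$ in [Lu2, Theorems 1.1–1.3] cover $p=1$, $p=2$, and convergence to an isospectral torus. They are deduced there from (1.2), so they also hold under (a).

Both hypotheses of Theorem 1 are optimal in this scale of conditions. We prove this on the unit circle.

**Theorem 2.** *Let $h$ be a gauge.*

*(i) Fix $p$. If $\tau(h)=0$, then (1.1) and (1.2) hold for every $\alpha\in\mathcal X(F_p,h)$ with $\sup|\alpha_n|<1$. If $\tau(h)>0$, there is such an $\alpha$, with constant right limits, for which $\{L<2\}$ contains an arc and $\mu$ is purely singular.*

*(ii) Fix a finite nonempty $F$. Suppose that $\tau(h)<\infty$ and that all differences of points of $F$ lie in $2\pi\mathbb Q$. Then for every $\alpha\in\mathcal X(F,h)$ with $\alpha_n\to0$, the function $\log w$ is locally integrable off a finite set. If either condition fails, some $\alpha\in\mathcal X(F,h)$ with $\alpha_n\to0$ has a purely singular measure.*

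The arithmetic obstruction in (ii) comes from the following result.

**Theorem 3.** *Suppose $|\omega|=1$ and $\omega$ is not a root of unity. There are nonincreasing sequences $a_n,b_n\to0$ in $(0,\frac14)$ such that $\alpha_n=a_n+b_n\omega^n$ has a purely singular measure.*

In particular, the $\ell^r$ hypothesis in Lukic's theorem on generalized bounded variation [Lu1] cannot be weakened to $\alpha_n\to0$.

**Corollary 4.** *Let $P\neq0$ be a polynomial. The conditions $\alpha_n\to0$ and $P(S)\alpha\in\ell^2$ imply $w>0$ a.e. if and only if the ratio of any two unimodular zeros of $P$ is a root of unity.*

### Method and credits

Section 2 shows that (1.1) holds whenever the Schur recursion has an analytic approximate solution with $\ell^2$ errors. Passing from bounds off the spectrum to entropy bounds on it is an idea of Killip [K] and Denisov [D]. The semicontinuity step goes back to Deift–Killip [DK]. Hyperbolic contraction was used for related purposes in [FHS].

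Section 3 constructs the approximate solution. It is motivated by the classical exponential accuracy of adiabatic invariants.

The counterexamples use Last's idea of sweeping small gaps across the spectrum [La, LL]. The gaps are produced by analogues of Chambers' relation for Harper's equation and of Ince's argument for Mathieu's equation.

## 2. An entropy criterion

We treat both settings at once. The spectral parameter is $\zeta$. On the circle $z=e^{i\zeta}$, and for Jacobi matrices $\zeta$ is the energy.

Let $x_m\in\mathbb R^{2p}$ be the $m$-th block of coefficients. It lists either the real and imaginary parts of $\alpha_{mp},\dots,\alpha_{mp+p-1}$, or the numbers $a_n,b_n$ for $mp<n\le mp+p$. The $x_m$ lie in a compact subset of the open set $\mathcal P$ of admissible blocks.

The Schur iterates $s_n$, and the Weyl functions $M_n$ of the stripped Jacobi matrices, satisfy
$$s_n=\frac{\alpha_n+zs_{n+1}}{1+\bar\alpha_nzs_{n+1}},\qquad M_{n-1}=\frac{-1}{\zeta-b_n+a_n^2M_n}.$$
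Put $f_m=s_{mp}$ or $f_m=(M_{mp}-i)/(M_{mp}+i)$. Then $f_m:\mathbb C_+\to\mathbb D$ is holomorphic and
$$f_m=T_m(f_{m+1}),\qquad T_m=T(x_m,\zeta).$$
Here $T(X,\zeta)\in SL(2,\mathbb C)$ acts as a Möbius map and is holomorphic in a complex neighborhood of $\mathcal P\times\mathbb C$. For $X\in\mathcal P$ its trace is, up to sign, the discriminant of the periodic sequence with block $X$. It maps $\mathbb D$ into itself when $\operatorname{Im}\zeta\ge0$, and it is an automorphism of $\mathbb D$ when $\zeta$ is real.

The formulas $w=(1-|s_0|^2)/|1-zs_0|^2$ and $w=\pi^{-1}\operatorname{Im}M_0$ give
$$w\ge(1-|f_0|^2)/(4\pi)\quad\text{a.e. on }\mathbb R.\tag{2.1}$$

Write $y=\operatorname{Im}\zeta>0$. For fixed $\zeta$ we have $\sup_m|f_m(\zeta)|<1$. On the circle this follows from $|zs_{n+1}|\le|z|$ and $\sup|\alpha_n|<1$. For a Jacobi matrix $J$ it follows from $|M_n|\le1/y$ and $\operatorname{Im}M_n\ge y/(|\zeta|+\|J\|)^2$.

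Let $d$ be the hyperbolic distance. Given $r<1$ and a bounded set of $\zeta\in\mathbb C_+$, there is $c_1>0$ such that
$$d(T_mu,T_mv)\le(1-c_1y^2)\,d(u,v)\quad\text{for }u,v\in T_{m+1}(\mathbb D)\cup\{|\cdot|\le r\}.\tag{2.2}$$
By the Schwarz–Pick lemma it suffices to check the first map applied. On the circle, $u\mapsto zu$ contracts $d$ by the factor $|z|$. In the Jacobi case use half-plane coordinates. Both points lie in the hyperbolically convex half-disc $|u|\le C/y$. There $u\mapsto a^2u+\zeta-b$ has hyperbolic derivative $a^2\operatorname{Im}u/(a^2\operatorname{Im}u+y)\le1-c_1y^2$.

**Proposition 5.** *Let $I$ be a compact interval, and let $\Omega\supset I$ be a bounded open rectangle symmetric about $\mathbb R$. Let $g_m$, $m\ge m_0$, be holomorphic on $\Omega$, and put $\tilde g_m=T_m(g_{m+1})$. Suppose that $|g_m|,|\tilde g_m|\le r<1$ on $\Omega$ and*
$$\sup_{\zeta\in\Omega}\ \sum_{m\ge m_0}|g_m(\zeta)-\tilde g_m(\zeta)|^2<\infty .$$
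*Then $\int_I\log w>-\infty$.*

*Proof.* On $I$ the quantities $1-|f_0|^2$ and $1-|f_{m_0}|^2$ are comparable. By (2.1), we may therefore take $m_0=0$ and prove $\int_I\log(1-|f_0|^2)>-\infty$.

Fix $N$, and define $u_N=g_N$ and $u_m=T_m(u_{m+1})$ for $m<N$. These functions are holomorphic near $\Omega\cap\{y\ge0\}$ and map that set into $\mathbb D$. All constants below are independent of $N$.

*Step 1: bounds for $y>0$.* By (2.2),
$$d(u_m,g_m)\le(1-c_1y^2)\,d(u_{m+1},g_{m+1})+C|g_m-\tilde g_m| .$$
Since $u_N=g_N$, Young's inequality bounds the $\ell^2$ norm of $d(u_m,g_m)$ by $Cy^{-2}$. Hence
$$\Big(\sum_{m<N}|u_m-\tilde g_m|^2\Big)^{1/2}\le Cy^{-2}.\tag{2.3}$$
Also $d(u_0,f_0)\le(1-c_1y^2)^Nd(g_N,f_N)$. So $u_0\to f_0$ pointwise for $y>0$ as $N\to\infty$.

*Step 2: an identity for $y=0$.* The quantity
$$Q(u,v)=\frac{|1-u\bar v|^2}{(1-|u|^2)(1-|v|^2)}=1+\frac{|u-v|^2}{(1-|u|^2)(1-|v|^2)}$$
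is invariant under automorphisms of $\mathbb D$. Thus $Q(u_{m+1},g_{m+1})=Q(u_m,\tilde g_m)$ for real $\zeta$. Using principal logarithms, put
$$\mathcal L(u,u';v,v')=\log(1-uv)+\log(1-u'v')-\log(1-uv')-\log(1-u'v).$$
Direct substitution gives
$$\log Q(u,g)-\log Q(u,\tilde g)=\log Q(\tilde g,g)+2\operatorname{Re}\mathcal L(u,\tilde g;\bar g,\bar{\tilde g}).$$
Write $g^\#(\zeta)=\overline{g(\bar\zeta)}$. Summing over $m$, we obtain on $\Omega\cap\mathbb R$
$$\log Q(u_0,g_0)=\sum_{m<N}\log Q(\tilde g_m,g_m)+2\operatorname{Re}\Phi_N,\qquad \Phi_N=\sum_{m<N}\mathcal L(u_m,\tilde g_m;g_m^\#,\tilde g_m^\#).\tag{2.4}$$
The first sum is bounded by hypothesis. Since $\partial_u\partial_v\log(1-uv)=-(1-uv)^{-2}$, each term of $\Phi_N$ has modulus at most $(1-r)^{-2}|u_m-\tilde g_m|\,|g_m^\#-\tilde g^\#_m|$. By (2.3) and Cauchy–Schwarz, the holomorphic function $\Phi_N$ satisfies $|\Phi_N|\le Cy^{-2}$ for $y>0$.

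*Step 3: passage to the boundary.* For $\chi\in C_c^\infty(\Omega\cap\mathbb R)$ put
$$\tilde\chi(s+iy)=\vartheta(y)\big(\chi(s)+iy\chi'(s)-\tfrac12y^2\chi''(s)\big),$$
where $\vartheta$ is a cutoff with small support that equals $1$ near $0$. Then $|\bar\partial\tilde\chi|\le Cy^2$. For any bounded holomorphic $\Phi$ on $\Omega\cap\mathbb C_+$, Stokes' formula gives
$$\int\chi(s)\Phi(s+i0)\,ds=2i\iint_{y>0}\Phi\,\bar\partial\tilde\chi\,ds\,dy.\tag{2.5}$$
Hence $|\int\chi\Phi_N|\le C$. Take $\chi\ge1_I$ and use $Q\ge1$ and $Q(u_0,g_0)\ge(1-r)^2/(1-|u_0|^2)$. Then (2.4) yields
$$\int_I-\log(1-|u_0|^2)\le C .$$

By Step 1, (2.5) and dominated convergence, $u_0\to f_0$ as distributions on $\Omega\cap\mathbb R$. Since $|u_0|\le1$, the convergence is weak in $L^2(I)$. The functional $u\mapsto\int_I-\log(1-|u|^2)$ is convex, and it is norm lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous, and the bound passes to $f_0$. ∎

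## 3. An adiabatic lemma

Fix $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ near $[-1,1]$. For $0<\delta\le1$, let $P_\delta$ be the Fourier multiplier on $\mathbb Z$ with symbol $\psi(\xi/\delta)$, $|\xi|\le\pi$. Its kernel $\delta\check\psi(\delta n)$ decreases rapidly. Writing $\|\cdot\|_1$ for the $\ell^1$ norm of a kernel, we have
$$\|P_\delta\|_1\le C,\qquad\|(S-1)P_\delta\|_1\le C\delta.\tag{3.1}$$

Given $B,\eta>0$, fix $\varepsilon=\varepsilon(B,\eta)\in(0,1]$ so small that
$$D=(S-1)P_\varepsilon\quad\text{satisfies}\quad B\|D\|_1\le\eta/4 .$$
Put $H=S-1-D$. Then $D$ annihilates constants, and $H$ annihilates bounded sequences with Fourier support in $[-\varepsilon,\varepsilon]$.

We will solve the Schur recursion with $S$ replaced by $1+D$. The next lemma shows that the resulting error is square summable.

**Lemma 6.** *Let $U\subset\mathbb C^{2p}$ be open and let $R>1$. Let $\Gamma(t,X,v)=\sum_{k\ge0}t^k\Gamma_k(X,v)$ be holomorphic and bounded by $B$ for $|t|<R$, $X\in U$, $|v|<2\eta$. Assume that each $\Gamma_k$ is a polynomial of degree at most $k$ in $X$. Let $x=(x_m)_{m\in\mathbb Z}$ take values in a compact subset of $U$, and suppose that*
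$$\|x-P_\delta x\|_2\le Ce^{\beta/\delta}\quad(0<\delta\le1),\qquad\text{where }\beta<\tfrac\varepsilon4\log R.\tag{3.2}$$
*Then the equation $g_m=\Gamma(1,x_m,(Dg)_m)$ has a unique solution with $\|g\|_\infty\le B$, and $Hg\in\ell^2$.*

*The bound on $\|Hg\|_2$ depends on $\Gamma$ only through $U,R,B,\eta$. If $\Gamma$ depends holomorphically on a parameter, so does $g$.*

*Proof.* Choose $\sigma>0$ so that the closed $2\sigma$-neighborhood of the range of $x$ lies in $U$. In this section $y,y'$ denote sequences.

*Step 1: expansion of the solution.* For $|v|\le\eta$ we have $|\partial_v\Gamma|\le B/\eta$. So for any $U$-valued sequence $y$ and $|t|<R$, the map $g\mapsto\Gamma(t,y,Dg)$ is a $\frac14$-contraction of the ball $\|g\|_\infty\le B$. Its fixed point is the uniform limit of the iterates starting at $0$. It is therefore holomorphic in $t$ and in any parameter. Write it as $g(t,y)=\sum t^kG_k(y)$. Cauchy's estimate gives
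$$\|G_k(y)\|_\infty\le BR^{-k}.\tag{3.3}$$

Suppose $\|y'-x\|_\infty\le\sigma$. Then $|\Gamma(t,y'_m,v)-\Gamma(t,x_m,v)|\le C|y'_m-x_m|$. The differences $e^{(n)}$ of the iterates for $y'$ and for $x$ satisfy
$$\|e^{(n+1)}\|_2\le C\|y'-x\|_2+\tfrac14\|e^{(n)}\|_2 .$$
Passing to the limit and using Cauchy's formula, we get
$$\|G_k(y')-G_k(x)\|_2\le CR^{-k}\|y'-x\|_2.\tag{3.4}$$

*Step 2: sequences that leave $U$.* Let $M=\|x\|_\infty+\sup_\delta\|P_\delta x\|_\infty$. A polynomial of degree at most $k$ that is bounded by $B$ on the ball $|X-x_0|\le\sigma$ is bounded by $B(|X-x_0|/\sigma)^k$ outside it. Hence there is $t_0\in(0,1)$ such that the series for $\Gamma$ converges and is bounded by $2B$ for $|t|\le t_0$, $|X|\le M$, $|v|<2\eta$.

For such $t$ and any $\|y\|_\infty\le M$, our map is a $\frac12$-contraction of the ball $\|g\|_\infty\le2B$. This defines $G_k(y)$ for all such $y$, consistently with Step 1.

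Suppose two such sequences $y,y'$ agree outside a nonempty set $Z$. We claim that for every $A\ge1$,
$$|G_k(y)_m-G_k(y')_m|\le C_A\,t_0^{-k}\,(1+\operatorname{dist}(m,Z))^{-A}.\tag{3.5}$$
Choose $\nu>0$ so small that the kernel of $D$ satisfies $\sum_j|D_j|(1+\nu|j|)^A\le\frac32\|D\|_1$. The weight $W_m=(1+\nu\operatorname{dist}(m,Z))^A$ equals $1$ on $Z$ and satisfies $W_m\le W_{m-j}(1+\nu|j|)^A$. The differences of the iterates for $y$ and $y'$ therefore obey
$$\|We^{(n+1)}\|_\infty\le4B+\tfrac34\|We^{(n)}\|_\infty .$$
Cauchy's formula on $|t|=t_0$ now gives (3.5).

*Step 3: Fourier support.* Suppose $\|y\|_\infty\le M$ and $\operatorname{supp}\hat y\subset[-\varepsilon/k,\varepsilon/k]$. We claim that $G_j(y)$ has Fourier support in $[-j\varepsilon/k,j\varepsilon/k]$ for $0\le j\le k$.

Since $\Gamma_0$ depends only on $v$, the sequence $G_0$ is the constant $\Gamma_0(0)$, and $DG_0=0$. For $j\ge1$, compare coefficients of $t^j$ in the fixed point equation. This expresses $(1-\Gamma_0'(0)D)G_j$ as a finite sum of products
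$$\Pi(y)\,(DG_{j_1})\cdots(DG_{j_l}),\qquad 1\le j_i<j,\quad\deg\Pi+\textstyle\sum_i j_i\le j,$$
where $\Pi$ is a polynomial. Fourier supports add under products of bounded sequences. The operator $1-\Gamma_0'(0)D$ is inverted by a Neumann series of convolutions, which does not enlarge supports. The claim follows by induction. In particular, $HG_k(y)=0$.

*Step 4: summation.* Fix $k\ge1$. Let $y=P_{\varepsilon/(2k)}x$ and $E_k=\|x-y\|_2\le Ce^{2\beta k/\varepsilon}$. The set $Z=\{m:|x_m-y_m|>\sigma\}$ has at most $E_k^2/\sigma^2$ elements. Let $y'$ equal $x$ on $Z$ and $y$ elsewhere. By (3.4),
$$\|H(G_k(x)-G_k(y'))\|_2\le CR^{-k}E_k .$$

By Step 3, $HG_k(y')=H(G_k(y')-G_k(y))$. This vanishes if $Z$ is empty. Otherwise, fix $A$ with $(R/t_0)^{1/A}\le R^{1/2}$. The kernel of $H$ decreases rapidly, so (3.3) and (3.5) give
$$|(HG_k(y'))_m|\le C\min\Big\{R^{-k},\ \frac{t_0^{-k}}{(1+\operatorname{dist}(m,Z))^{A}}\Big\}\le\frac{CR^{-k/2}}{1+\operatorname{dist}(m,Z)} .$$
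The last step uses $\min(a,b)\le a^{1-1/A}b^{1/A}$. The right side has $\ell^2$ norm at most $CR^{-k/2}(\#Z)^{1/2}$. Altogether,
$$\|HG_k(x)\|_2\le CR^{-k/2}e^{2\beta k/\varepsilon}.$$
This is summable in $k$ by (3.2). Since $g=\sum_kG_k(x)$ and $HG_0=0$, the lemma follows. ∎

## 4. Proof of Theorem 1

We use two classical facts from several complex variables.

- A compact subset of $\mathbb R^n\subset\mathbb C^n$ is polynomially convex, and it has a basis of polynomially convex compact neighborhoods [H, §2.7].
- (Bernstein–Walsh–Siciak theorem [Sic].) If $\gamma$ is holomorphic near a polynomially convex compact set $\mathcal K$, there are $R>1$ and polynomials $\Pi_k$ of degree at most $k$ with $|\gamma-\Pi_k|\le CR^{-2k}$ on $\mathcal K$.

**The block sequence.** If $u^{(r)}_m=u_{mp+r}$, then
$$\widehat{u^{(r)}}(p\xi)=\frac1p\sum_{j=0}^{p-1}e^{ir(\xi+2\pi j/p)}\,\hat u(\xi+2\pi j/p).$$
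Also, $\mathcal X_c(F_p)$ is closed under complex conjugation. So if the coefficients lie in $\mathcal X_c(F_p)$, the components of $x$ lie in $\mathcal X_{pc}(\{0\})$. Consequently
$$\|x-P_\delta x\|_2\le Ce^{pc/(2\delta)}.\tag{4.1}$$
Together with (3.1), this gives $\limsup_m|x_{m+1}-x_m|\le C\delta$ for every $\delta$. Hence all right limits are $p$-periodic.

Let $K\subset\mathcal P$ be the compact set of limit points of $x_m$ as $m\to+\infty$. Then $L(\zeta)=\max_{X\in K}|\operatorname{tr}T(X,\zeta)|$, which is continuous.

**The frozen equation.** Let $I\subset\{L<2\}$ be a compact interval. For $(X,\zeta)\in K\times I$, the map $T(X,\zeta)$ is an elliptic automorphism. It has exactly one fixed point in $\overline{\mathbb D}$, and this fixed point is simple and lies in $\mathbb D$. Choose $r_0<r_1<1$ so that all these fixed points lie in $|u|<r_0$.

By compactness, there are $r\in(r_1,1)$ and a complex neighborhood of $K\times I$ on which
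$$|T(X,\zeta)(u)|\le r,\qquad|\partial_uT(X,\zeta)(u)|\le C\qquad\text{for }|u|\le r_1.\tag{4.2}$$
By Rouché's theorem, for $(X,\zeta,v)$ in a complex neighborhood $\mathcal O$ of $K\times I\times\{0\}$, the equation
$$u=T(X,\zeta)(u+v)$$
has exactly one solution $u=\gamma(X,\zeta,v)$ in $|u|<r_0$. This solution is holomorphic. Shrink $\mathcal O$ so that (4.2) and $|v|<r_1-r_0$ hold on it.

**Case (a).** Take a polynomially convex compact neighborhood $\mathcal K\subset\mathcal O$ of $K\times I\times\{0\}$. Take $R$ and $\Pi_k$ for $\gamma$ from the Bernstein–Walsh–Siciak theorem. Choose an open set $U\supset K$, a symmetric rectangle $\Omega\supset I$ and $\eta>0$ with $U\times\Omega\times\{|v|<2\eta\}\subset\mathcal K$. The function
$$\Gamma=\Pi_0+\sum_{k\ge1}t^k(\Pi_k-\Pi_{k-1})$$
is bounded there by some $B$ for $|t|<R$, and it equals $\gamma$ at $t=1$. This fixes $\varepsilon$. Since $c$ can be taken arbitrarily small, (4.1) implies (3.2).

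**Case (b).** Now $K=\{X_*\}$. Choose $\{|X-X_*|<\sigma_0\}\times\Omega\times\{|v|<2\eta\}\subset\mathcal O$. For any $R>1$, put
$$\Gamma=\gamma(X_*+t(X-X_*),\zeta,v),\qquad U=\{|X-X_*|<\sigma_0/R\}.$$
Here $B=1$ and $\eta$ do not depend on $R$, so neither does $\varepsilon$. Thus (4.1) implies (3.2) once $R$ is large.

**Conclusion.** In either case, choose $m_0$ so that the $x_m$ with $m\ge m_0$ lie in a compact subset of $U$. Redefine $x_m=x_{m_0}$ for all $m<m_0$. This changes $x$ by a sequence with finitely supported first difference, so (4.1) persists.

Lemma 6, with $\zeta\in\Omega$ as parameter, gives holomorphic functions $g_m=\gamma(x_m,\zeta,(Dg)_m)$ with $|g_m|<r_0$ and $\sup_\Omega\|Hg\|_2<\infty$. For $m\ge m_0$,
$$g_m=T_m\big(g_m+(Dg)_m\big),\qquad\tilde g_m=T_m(g_{m+1})=T_m\big(g_m+(Dg)_m+(Hg)_m\big).$$
Both arguments lie in $|u|\le r_1$. By (4.2), $|\tilde g_m|\le r$ and $|g_m-\tilde g_m|\le C|(Hg)_m|$. Proposition 5 now gives (1.1), and with it the first inclusion in (1.2).

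For the second inclusion we use the Last–Simon theorem: up to a null set, $\Sigma_{ac}$ is contained in the absolutely continuous spectrum of each right limit ([LS]; for the circle, [Si, Theorem 10.9.11]). For a periodic right limit this spectrum is $\{|\Delta|\le2\}$. Applying the theorem to a countable dense set of right limits gives $\Sigma_{ac}\subset\{L\le2\}$. ∎

## 5. The exponential threshold is sharp

From now on we work on the circle. Put $\mathcal A_{n,m}(\theta)=A(\alpha_{n-1},z)\cdots A(\alpha_m,z)$. We use the standard bound
$$\sup_{0\le m<n}n^{-2}\|\mathcal A_{n,m}(\theta)\|<\infty\quad\text{for a.e. }\theta\in\Sigma_{ac}.\tag{5.1}$$
To see this, note that the orthonormal polynomials satisfy $\sum n^{-2}|\varphi_n|^2<\infty$ $\mu$-a.e. The same holds for the second kind polynomials and their measure, which has the same $\Sigma_{ac}$. So $\|\mathcal A_{n,0}\|=O(n)$ a.e. on $\Sigma_{ac}$. Since $\|\mathcal A_{m,0}^{-1}\|=\|\mathcal A_{m,0}\|$, (5.1) follows.

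We also use the following facts about an even period $q$ [Si, §11.1]. The discriminant is a real trigonometric polynomial of degree $q/2$. The set $\{|\Delta|\le2\}$ consists of $q$ bands with disjoint interiors, each mapped bijectively onto $[-2,2]$. Each band has equilibrium measure $1/q$. The equilibrium measure dominates $d\theta/2\pi$ on the bands, so each band has length at most $2\pi/q$.

**Lemma 7.** *Let $0<s<1$ and let $q\ge32$ be even. Put $a=\sqrt s/(1+s)$, $\omega=e^{2\pi i/q}$ and $\ell=s^q/(2q^3)$. Let $\Delta$ be the discriminant of the $q$-periodic sequence $\beta_n=a(1+\omega^n)$. Then every closed interval of length $6\pi/q$ contains a closed interval of length $\ell$ on which $|\Delta|\ge2(1+s^q)$.*

*Proof.* For $|u|=1$, let $\Delta_u$ be the discriminant of $a(1+u\omega^n)$. Consider
$$\operatorname{tr}\prod_{n=q-1}^{0}\begin{pmatrix}z&-a(1+u^{-1}\omega^{-n})\\-a(1+u\omega^n)z&1\end{pmatrix}.$$
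This is a Laurent polynomial in $u$ of degree at most $q$. By cyclicity of the trace it is invariant under $u\mapsto\omega u$. Its coefficients of $u^{\pm q}$ are traces of products of strictly triangular matrices of one type, so they vanish. Hence it does not depend on $u$.

Next, $1-a^2|1+u|^2=|1-su|^2/(1+s)^2$ and $\prod_n|1-su\omega^n|=|1-s^qu^q|$. Therefore $|1-s^qu^q|\,\Delta_u$ does not depend on $u$. With $\Delta_*=\Delta_{e^{i\pi/q}}$ we get
$$\Delta=\frac{1+s^q}{1-s^q}\,\Delta_* .$$
It suffices to find a subinterval of length $\ell$ on which $|\Delta_*|\ge2(1-s^q)$.

The band edges of $\Delta_*$ cut the middle third of the given interval into at most $2q+1$ pieces. One piece has length at least $2/q^2$. If it lies in a gap, we are done.

Otherwise it lies in a band, and this band is contained in the given interval. The zero of $\Delta_*$ in this band is at distance at least $q^{-2}$ from one endpoint $\theta_*$, say the right one. Let $\theta_1,\dots,\theta_q$ be the zeros of $\Delta_*$. For $\theta\in[\theta_*-\ell,\theta_*]$, the differences $\theta-\theta_j$, taken in $(0,2\pi)$, are all at least $1/(2q^2)$. Hence
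$$(\log|\Delta_*|)'(\theta)=\frac12\sum_{j=1}^q\cot\frac{\theta-\theta_j}2\le2q^3 .$$
Since $|\Delta_*(\theta_*)|=2$, we obtain $|\Delta_*|\ge2e^{-s^q}\ge2(1-s^q)$ on $[\theta_*-\ell,\theta_*]$. ∎

**Proposition 8.** *Let $h$ be a gauge, and let $s_j\in(0,1)$ satisfy $300\log(1/s_j)<\tau(h)$ for $j\ge1$. There is a sequence $\alpha\in\mathcal X(\{0\},h)$ with $\alpha_{n+1}-\alpha_n\to0$ whose measure is purely singular. It consists of consecutive finite stages, and $|\alpha_n|\le2\sqrt{s_j}/(1+s_j)$ on stage $j$.*

*Proof.* Suppose the earlier stages have been built, and write $s=s_j$. There are arbitrarily small $t$ with $th(t)\ge300\log(1/s)$. Take $q=2\lceil8\pi/t\rceil$, so that $16\pi/t\le q\le17\pi/t$. This gives arbitrarily large even $q$ with
$$e^{-h(16\pi/q)}\le s^{5q}.\tag{5.2}$$

Take $\beta$ and $\ell$ from Lemma 7, and set
$$M=1+\lfloor6\pi/(q\ell)\rfloor\le40q^2s^{-q},\qquad N=q\lceil s^{-3q}\rceil .$$
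Let $\chi$ be the piecewise linear trapezoid supported on $[0,3]$ and equal to $1$ on $[1,2]$. Stage $j$ is the concatenation of the $M$ blocks
$$\big(\chi(n/N)\,e^{ink\ell}\beta_n\big)_{0\le n<3N},\qquad k=0,\dots,M-1 .$$
Let $u^j$ be this stage, placed in position and extended by zero. Its first differences are $O(1/q)$. For large $q$, it ends before the index $s^{-5q}$.

*Growth.* With $U_n=\operatorname{diag}(e^{in\phi},1)$ we have
$$U_nA(e^{in\phi}\beta_n,z)U_{n-1}^{-1}=A(\beta_n,e^{i\phi}z).$$
For every $\theta$, Lemma 7 provides $k<M$ with $|\Delta(\theta+k\ell)|\ge2(1+s^q)$. The transfer matrix at $\theta$ across the middle third of block $k$ then has norm at least
$$(1+s^q)^{N/q}\ge2^{s^{-2q}}.$$
For large $q$ this exceeds $js^{-10q}$. So for every $\theta$ there are $m<n$ with $\|\mathcal A_{n,m}(\theta)\|\ge jn^2$.

*Fourier norm.* By Plancherel's theorem and (5.2),
$$\int_{|\xi|\le16\pi/q}|\hat u^j|^2e^{-h(|\xi|)}\,d\xi\le6\pi MNs^{5q}\le Cq^3s^q .$$
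Each block is a translate of a sum of two terms $a\chi(n/N)e^{in\phi}$ with $0\le\phi\le8\pi/q$. The first difference of $\chi(n/N)$ has squared $\ell^2$ norm $2/N$. So the Fourier transform of each term has $L^2$ norm at most $Cq/\sqrt N$ on $16\pi/q<|\xi|\le\pi$. Since $e^{-h}$ is bounded,
$$\int_{|\xi|>16\pi/q}|\hat u^j|^2e^{-h(|\xi|)}\,d\xi\le CM^2q^2/N\le Cq^5s^q .$$

Choose $q\ge j$ so large that, in addition, the two integrals sum to at most $4^{-j}$. Then $\alpha=\sum_ju^j$ belongs to $\mathcal X(\{0\},h)$ by the triangle inequality. The bound in (5.1) fails for every $\theta$, so $\mu$ is purely singular. ∎

## 6. Incommensurable frequencies

Fix a unimodular $\omega$ that is not a root of unity.

**Lemma 9.** *Let $\theta\in(0,2\pi)\setminus\{\pi\}$, and let $\mathcal I\subset(0,\sin(\theta/2))$ be a nonempty open interval. For every sufficiently small $b>0$ there are $a\in\mathcal I$, $c>0$ and a neighborhood of $\theta$ on which the transfer matrices of $(a+b\omega^n)$ satisfy*
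$$\|\mathcal A_{n,m}\|\ge c\,e^{c(n-m)}\qquad\text{for all }n>m.\tag{6.1}$$

*Proof.* For small $v\in\mathbb C$, put $B(a,v)=z^{-1/2}A(a+v,z)\in SU(1,1)$. For $a\in\mathcal I$, the matrix $B(a,0)$ has trace $2\cos(\theta/2)/\sqrt{1-a^2}\in(-2,2)$. It is conjugate in $SU(1,1)$, analytically in $a$, to $\Lambda=\operatorname{diag}(e^{i\kappa(a)},e^{-i\kappa(a)})$, and $\kappa'\neq0$. The positive powers of $\omega$ are dense in the circle. So there are $a_*\in\mathcal I$ and $k\ge1$ with $e^{2i\kappa_*}=\omega^k$, where $\kappa_*=\kappa(a_*)$.

*Step 1: normal form.* After the conjugation above, write $B=\Lambda e^{Y}$ with $Y(a,v)\in su(1,1)$ and $Y=O(|v|)$. Let $Z$ be an $su(1,1)$-valued homogeneous polynomial of degree $d$ in $(v,\bar v)$. Replacing $B$ by $e^{-Z(\omega v)}Be^{Z(v)}$ changes $Y$ by
$$Z(v)-\Lambda^{-1}Z(\omega v)\Lambda+O(|v|^{d+1}).$$
This linear operation on $Z$ multiplies the monomial $v^j\bar v^l$ by $1-\omega^{j-l}$ on the diagonal, and by $1-e^{-2i\kappa}\omega^{j-l}$ in the upper right entry.

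Let $a$ be near $a_*$ and take $d=1,\dots,k$ in turn. We can remove all terms except the powers of $|v|^2$ on the diagonal, $v^k$ in the upper right entry, and its conjugate in the lower left. We obtain a real-analytic $C(a,v)\in SU(1,1)$ with
$$C(a,\omega v)^{-1}B(a,v)C(a,v)=\begin{pmatrix}e^{i\tilde\kappa}&\sigma(a)v^k\\\overline{\sigma(a)v^k}&e^{-i\tilde\kappa}\end{pmatrix}+O(|v|^{k+1}).\tag{6.2}$$
Here $\tilde\kappa=\tilde\kappa(a,|v|^2)$ is real and analytic, $\tilde\kappa(a,0)=\kappa(a)$, and $\sigma$ is analytic.

*Step 2: $\sigma(a_*)\neq0$.* Suppose $\sigma(a_*)=0$ and take $a=a_*$. Regard (6.2) as an identity of formal series in $v,\bar v$, and set $\bar v=0$. Then $B$ becomes $\varrho(v)(M_0+vM_1)$, where $\varrho$ is a scalar series with $\varrho(0)\ne0$ and
$$M_0=\begin{pmatrix}z&-a\\-az&1\end{pmatrix},\qquad M_1=\begin{pmatrix}0&0\\-z&0\end{pmatrix}.$$
The eigenvalues of $M_0$ are $\lambda=e^{-i\kappa_*}/\varrho(0)$ and $\lambda\omega^k$.

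Since $\omega^j\neq1$ for $j\ge1$, taking logarithms gives a formal series $e(v)$ with $e(0)=1$ and $e(v)/e(\omega v)=\varrho(v)/\varrho(0)$. Let $V(v)=\sum V_jv^j$ be $e(v)$ times the second column of $C$. Then (6.2) says
$$(M_0+vM_1)V(v)=\lambda V(\omega v)\pmod{v^{k+1}}.$$
Thus $M_0V_0=\lambda V_0$ with $V_0\ne0$, and $(\lambda\omega^j-M_0)V_j=M_1V_{j-1}$ for $1\le j\le k$. Multiply by the adjugate of $\lambda\omega^j-M_0$. The first components $t_j$ of the $V_j$ then satisfy
$$\det(\lambda\omega^j-M_0)\,t_j=az\,t_{j-1}.$$
The determinant vanishes for $j=k$. Hence $t_{k-1}=\dots=t_0=0$. But $(0,1)^T$ is not an eigenvector of $M_0$, because $a\ne0$. This is a contradiction.

*Step 3: growth.* For small $b$, the implicit function theorem gives $a=a(b)\to a_*$ with $\tilde\kappa(a,b^2)=\kappa_*$. Put
$$C_n=C(a,b\omega^n)\operatorname{diag}(e^{in\kappa_*},e^{-in\kappa_*}).$$
These matrices and their inverses are bounded. By (6.2) and $\omega^k=e^{2i\kappa_*}$,
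$$C_{n+1}^{-1}B(a,b\omega^n)C_n=1+b^k\begin{pmatrix}0&\sigma e^{-i\kappa_*}\\\bar\sigma e^{i\kappa_*}&0\end{pmatrix}+O(b^{k+1})$$
uniformly in $n$.

Let $\epsilon=|\sigma(a)|b^k$. In a fixed orthonormal basis this matrix is $\operatorname{diag}(1+\epsilon,1-\epsilon)$ plus an error. By Step 2, for small $b$ the entries of the error have modulus at most $\epsilon/8$. If we vary $\theta$ slightly while keeping $a,b,C_n$ fixed, they remain at most $\epsilon/4$. Such matrices preserve the cone $|x_2|\le|x_1|$ and multiply $|x_1|$ by at least $1+\epsilon/2$ on it. This proves (6.1). ∎

**Proof of Theorem 3.** For $j\ge1$, let $\mathcal I_j=(2^{-j-2},2^{-j-1})$. Let $O_{j,b}$ be the open set of $\theta$ having a neighborhood on which (6.1) holds for some $a\in\mathcal I_j$ and some $c>0$. By Lemma 9, each $\theta\ne\pi$ with $\sin(\theta/2)>2^{-j-1}$ lies in $O_{j,b}$ for all small $b$.

By Fatou's lemma, we can choose $\frac14>b^{(1)}>b^{(2)}>\dots\to0$ and compact sets $E_j\subset O_{j,b^{(j)}}$ with $|\mathbb T\setminus E_j|\le C2^{-j}$. By compactness, finitely many values $a\in\mathcal I_j$ and one constant $c>0$ serve for all of $E_j$.

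At stage $j$, list these values of $a$ in decreasing order. For each in turn, set $\alpha_i=a+b^{(j)}\omega^i$ on the next stretch $m\le i<n$, with $n$ so large that $ce^{c(n-m)}\ge jn^2$. Both amplitudes are nonincreasing and tend to zero. Almost every $\theta$ lies in $E_j$ for all large $j$, and the bound in (5.1) fails at such $\theta$. Hence $w=0$ a.e. ∎

## 7. The remaining proofs and an example

We use the standard fact that replacing $\alpha_n$ by $e^{i(n+1)\phi}\alpha_n$ rotates $\mu$. Up to a unimodular factor, it translates $\hat\alpha$ by $\phi$.

**Proof of Theorem 2.** (i) If $\tau(h)=0$, apply Theorem 1(a).

If $\tau(h)>0$, apply Proposition 8 with all $s_j$ equal to one $s$ close to $1$. Then $\alpha\in\mathcal X(F_p,h)$, $\sup|\alpha_n|<1$, and $\mu$ is singular. Each right limit is a constant $\gamma$ with $|\gamma|\le2\sqrt s/(1+s)<1$. Its $p$-step discriminant is $2\cos p\kappa$, where $\cos\kappa=\cos(\theta/2)/\sqrt{1-|\gamma|^2}$. Fix $\theta\neq\pi$ close to $\pi$. As $\gamma$ varies, $\kappa$ stays in a compact subset of $\{0<|\kappa-\pi/2|<\pi/(2p)\}$. Hence $L(\theta)<2$.

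(ii) Suppose both conditions hold. After a rotation, $F\subset F_p$ for some $p$. Theorem 1(b) applies with $L=2|\cos(p\theta/2)|$.

If $\tau(h)=\infty$, rotate so that $0\in F$ and apply Proposition 8 with $s_j\to0$.

If two points of $F$ differ by $\phi\notin2\pi\mathbb Q$, rotate so that $0,\phi\in F$ and apply Theorem 3 with $\omega=e^{i\phi}$. Monotonicity of the amplitudes gives $|\hat\alpha(\xi)|\le C/\operatorname{dist}(\xi,F)$ off $F$. So $\alpha\in\mathcal X(F,h)$ for every gauge $h$. ∎

**Proof of Corollary 4.** Let $F=\{\xi:P(e^{i\xi})=0\}$. If $F$ is empty, then $P(S)\alpha\in\ell^2$ implies $\alpha\in\ell^2$, and Szegő's theorem applies. Otherwise it implies $\alpha\in\mathcal X(F,h)$ with $h(t)=2\deg P\cdot\log(1/t)$. Sufficiency then follows from Theorem 2(ii).

For necessity, note that the sequence of Theorem 3 satisfies $(S-1)(S-\omega)\alpha\in\ell^1$. Take $\omega$ to be a ratio of two unimodular zeros that is not a root of unity, and rotate. ∎

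**Example.** Let $s>1$, $\phi(x)=\cos(x/\log^sx)$, and $u_n=\phi(n)$ for $n\ge2$. For all $p$ and $m$,
$$((S^p-1)^mu)_n=(p/\log^sn)^m\big(\cos(n/\log^sn+m\pi/2)+o(1)\big).$$
This sequence lies in no $\ell^r$ with $r<\infty$.

Nevertheless $u$ satisfies (a) with $p=1$. Let $0<\xi<2\pi$ and $t=\min(\xi,2\pi-\xi)$. There is a half-integer $X\le\exp(Ct^{-1/s})$ such that $|\phi(x)|\le e^{t|\operatorname{Im}x|/2}$ for $\operatorname{Re}x\ge X$. By the residue theorem, uniformly in $\epsilon>0$,
$$\Big|\sum_{n>X}\phi(n)e^{-(\epsilon+i\xi)n}\Big|=\Big|\int_{\operatorname{Re}x=X}\frac{\phi(x)e^{-(\epsilon+i\xi)x}}{1-e^{-2\pi ix}}\,dx\Big|\le\frac Ct .$$
Hence $|\hat u(\xi)|\le C\exp(Ct^{-1/s})$, and $u\in\mathcal X_c(\{0\})$ for every $c>0$.

By Theorem 1, if $0<\lambda<1$, every Verblunsky sequence $\alpha\in\lambda u+\ell^2$ has $\Sigma_{ac}=\{|\sin(\theta/2)|>\lambda\}$. Likewise, if $0<\lambda<2$, every discrete Schrödinger operator with real potential in $\lambda u+\ell^2$ has $\Sigma_{ac}=[-2+\lambda,2-\lambda]$.
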